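\documentclass{lmcs}
\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Psh}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\idd}{\mathsf{id}}
\newcommand{\natd}{\mathsf{nat}_{\mathit{dom}}}
\DeclareMathOperator{\homm}{\mathsf{hom}}
\DeclareMathOperator{\obb}{\mathsf{Ob}}
\DeclareMathOperator{\Fam}{\mathsf{Fam}}
\DeclareMathOperator{\Tw}{\mathsf{Tw}}
\DeclareMathOperator{\Sl}{\mathsf{Sl}}
\DeclareMathOperator{\Fr}{\mathsf{Fr}}
\DeclareMathOperator*{\colim}{colim}
\theoremstyle{definition}\newtheorem{note}[thm]{Note}

\begin{document}

\title{On Wild Left Adjoints Becoming Coherent after Two Suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

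\begin{abstract}
A wild left adjoint is a left adjoint whose functoriality and naturality laws come with no higher coherences. Hart showed that one extra coherence makes such a functor preserve graph-indexed colimits. Working in the simplicial model of homotopy type theory, we determine how far a wild left adjoint between $\infty$-categories is from a fully coherent one. The answer is exactly two suspensions. If $L$ is any wild left adjoint out of a pointed presentable $\infty$-category, then $L \circ \Sigma^2$ is naturally isomorphic to a left adjoint $\infty$-functor, and so preserves colimits of every shape. On the pointed objects of an $\infty$-topos, $L$ is already coherent on the simply connected ones. The proof presents every simply connected diagram of pointed spaces, functorially, as homotopy orbits of a discrete group of automorphisms of a free presheaf of groups. Conversely, for each $n$, we build a wild left adjoint $L$ with $n$ levels of coherence such that $L \circ \Sigma$ agrees with no $\infty$-functor, even on homotopy categories.
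\end{abstract}

\maketitle

\section{Introduction}

Homotopy type theory (HoTT)~\cite{Uni13} uses \emph{wild} categories, functors, and adjunctions in place of their $\infty$-categorical counterparts. Each wild notion keeps the laws of ordinary category theory as paths and drops all coherences among these paths. Hart~\cite{Hart} examined what this costs for the theorem that \emph{left adjoints preserve colimits (LAPC)}. He found a wild left adjoint for which \emph{LAPC} is false. He also isolated a condition, \emph{$2$-coherence}, under which it holds for colimits over graphs.

We take up the larger question behind this work: when is a wild left adjoint an actual left adjoint of $\infty$-categories? For left adjoints out of pointed presentable $\infty$-categories, we prove two complementary results. After two suspensions, the whole infinite tower of coherences exists automatically, and not even $2$-coherence is needed. After one suspension, no finite part of the tower guarantees the rest.

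Our results concern the interpretation of wild notions in the simplicial model~\cite{KL}. We prove them classically, not inside Book HoTT, and we have not formalized them.

\subsection{Motivation}

Every colimit in an $\infty$-category can be assembled from colimits over graphs. One may therefore hope that a $2$-coherent left adjoint $L$ preserves geometric realizations, filtered colimits, and all the rest. The trouble begins before we can state this. If $X$ is a simplicial object, then $L \circ X$ satisfies the simplicial identities only up to homotopy, and such a diagram has no colimit until it is made coherent. In general, there are obstructions to doing so in every dimension~\cite{DKS}.

One part of a wild functor, however, is infinitely coherent for free. Its action on objects is a function between types, hence a map of $\infty$-groupoids. When the categories are univalent, this map sends coherent group actions to coherent group actions. Moreover, a colimit indexed by a type has no edges, so every wild left adjoint preserves it. Suppose, then, that we can write an object $x$, functorially, as a type-indexed colimit. Applying $L$ to the terms of this colimit expresses $L(x)$ as an $\infty$-functor of $x$.

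This asks us to recover noninvertible morphisms, with all their coherences, from automorphisms alone. We show that this can be done for double suspensions. It cannot be done for single suspensions.

\subsection{Contributions}

\subsubsection{Two suspensions suffice (Section~\ref{sec:two})}

For a group $G$, a $G$-space $T$, and an object $U$ with a $G$-action, write $T \otimes_G U$ for the colimit of $U$ over the homotopy orbit space $T_{hG}$. Our main result has the form of the Eilenberg--Watts theorem.

\begin{thm}\label{main}
Let $\C$ be a pointed presentable $\infty$-category. There are a discrete group $G$, an object $U$ of $\C$ with a $G$-action, and an $\infty$-functor $T$ from $\C$ to $G$-spaces with the following property. For every $\infty$-category $\D$ and every wild left adjoint $L : \C \to \D$, the formula
\[ L^{\sharp}(x) \ \coloneqq \ T(x) \otimes_G L(U) \]
defines a left adjoint $\infty$-functor $\C \to \D$, and $L \circ \Sigma^2$ is naturally isomorphic to $L^{\sharp}$.
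\end{thm}

Thus \emph{LAPC} holds after two suspensions for all shapes and all wild left adjoints (Corollary~\ref{allcolim}). If $\C$ consists of the pointed objects of an $\infty$-topos, then $L$ itself is coherent on the full subcategory of simply connected objects (Corollary~\ref{topos}). If $L$ comes with finitely many higher coherences, the isomorphism respects all but the top one (Note~\ref{levels}).

\subsubsection{Simply connected presheaves are homotopy orbits (Section~\ref{sec:orbits})}

The substance of Theorem~\ref{main} is the case $L = \idd$, which we derive from a statement about diagrams of spaces. For every small category $J$, there is a single presheaf of wedges of circles $U$, acted on by a discrete group $G$, such that each simply connected pointed presheaf $x$ on $J$ is naturally of the form $T(x) \otimes_G U$. The group $G$ encodes the morphisms of $J$ through Nielsen transformations.

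\subsubsection{One suspension does not suffice (Section~\ref{sec:one})}

We measure finite coherence by \emph{levels} (Definition~\ref{leveldef}). Level $2$ supplies a composition law, level $3$ makes it compatible with associators, and so on.

\begin{thm}\label{sharp}
For every $n \geq 3$, there are a finite category $J$, a pointed, cocomplete, locally small $\infty$-category $\D$, and a wild left adjoint $L$ from pointed presheaves on $J$ to $\D$ such that
\begin{enumerate}
\item $L$ is a left adjoint $\infty$-functor followed by an automorphism of $\D$ of level $n$, and in particular is $2$-coherent;
\item the functor induced by $L \circ \Sigma$ on homotopy categories is not isomorphic to one induced by an $\infty$-functor.
\end{enumerate}
\end{thm}

It follows that $L$ itself is not isomorphic to an $\infty$-functor. The obstruction is the product of the top class of a torus with a class of degree one.

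\section{Additional related work}

\subsection{Wild category theory and automatic coherence}

Capriotti and Kraus~\cite{CK} identify wild semicategories with truncated semi-Segal types, and our levels follow their point of view. Wild adjunctions are a working tool of HoTT, as in the Leibniz adjunction of de Jong, Kraus, and Ljungstr\"om~\cite{JKL}. Finite data are known to generate infinite coherence for idempotents, by a result of Lurie that Shulman carried into type theory~\cite{Shu}. The same holds for adjunctions between functors that are already coherent~\cite{RV}. In our setting, the coherence of the functor is what is at stake. Lord's parametricity axiom also yields automatic coherence, and Aberl\'e has used it to define semisimplicial types (see~\cite{Abe} for both). That axiom refutes excluded middle, so it fails in the model we study.

\subsection{Homology of large automorphism groups}

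Encoding homotopy types by discrete groups goes back to Kan and Thurston~\cite{KT}. Section~\ref{sec:orbits} adapts two classical methods of group homology: complexes of tuples in general position, as in~\cite{NS}, and the infinite repetition argument of Mather~\cite{Mat} and Wagoner~\cite{Wag} (see also~\cite{HM}). The closest results we know compare the stable twisted homology of automorphism groups with functor homology. They are due to Dundas and McCarthy~\cite{DM} and Scorichenko~\cite{Sco} for general linear groups, and to Djament and Vespa~\cite{DV} and Djament~\cite{Dja} for automorphisms of free groups. We borrow their theme that automorphisms of large free objects detect noninvertible maps, but we do not use their theorems.

\section{Background on $\infty$-categories}\label{sec:back}

We assume familiarity with~\cite{HTT} and treat large spaces in a larger universe. We write $\obb(\C)$ for the maximal $\infty$-groupoid of $\C$ and $\homm_{\C}$ for its mapping spaces. The $\infty$-category of presheaves of pointed spaces on $J$ is $\Psh(J)_{\ast}$. We call a presheaf connected or simply connected if all its values are. We use the following standard facts.

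\begin{enumerate}
\item[(F1)] Every pointed presentable $\infty$-category is a reflective subcategory of $\Psh(I)_{\ast}$ for a small $\infty$-category $I$~\cite[Theorem 5.5.1.1]{HTT}. For the pointed objects of an $\infty$-topos, we may take the reflector to be left exact. Further, $I$ is a localization of a small ordinary category $J$~\cite[Section 7.3]{Cis}, so that $\Psh(I)_{\ast}$ is reflective in $\Psh(J)_{\ast}$.

\item[(F2)] Let $J$ be a small ordinary category. The classifying space functor $H \mapsto BH$ identifies presheaves of simplicial groups on $J$, localized at the objectwise weak equivalences, with the connected objects of $\Psh(J)_{\ast}$. (Combine \cite[Chapter V]{GJ} with \cite[Proposition 4.2.4.4]{HTT}.)

\item[(F3)] The twisted arrow category $\Tw(\A) \to \A^{\op} \times \A$ has the arrows $f : a \to a'$ of $\A$ as objects, and a morphism $f \to g$ is a factorization of $g$ through $f$. The space of natural transformations $P \Rightarrow Q$ is the limit of $\homm(P(a), Q(a'))$ over $\Tw(\A)$~\cite[Section 5]{GHN}.

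\item[(F4)] The colimit of a diagram of $\infty$-categories is its Grothendieck construction, localized at the cocartesian morphisms. In particular, the colimit of a diagram of spaces is the realization of its $\infty$-category of elements~\cite[Section 3.3.4]{HTT}.
\end{enumerate}

\section{Wild functors between $\infty$-categories}\label{sec:wild}

Each $\infty$-category $\C$ has an underlying univalent wild category in the simplicial model, with type of objects $\obb(\C)$. We now read the definitions of \cite[Section 4]{Hart} in this model. In this section, ``$=$'' denotes a chosen path, and all data vary continuously in their parameters, as the interpretation of $\Pi$-types requires.

\begin{defi}
Let $\C$ and $\D$ be $\infty$-categories.
\begin{enumerate}
\item A \emph{wild functor} $L : \C \to \D$ is a map of spaces $\obb(\C) \to \obb(\D)$ with maps $\homm_{\C}(x,y) \to \homm_{\D}(L(x), L(y))$ and paths $L_{\circ} : L(g) \circ L(f) = L(g \circ f)$ and $\idd = L(\idd)$.
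\item A \emph{natural isomorphism} $L \Rightarrow L'$ is a family of equivalences $\tau_x : L(x) \to L'(x)$ with paths $L'(f) \circ \tau_x = \tau_y \circ L(f)$.
\item The wild functor $L$ is a \emph{wild left adjoint} if there are a wild functor $R : \D \to \C$ and equivalences $\psi : \homm_{\D}(L(x), d) \simeq \homm_{\C}(x, R(d))$ with paths
\[ \natd : \psi(h) \circ f = \psi(h \circ L(f)) \qquad \text{and} \qquad R(g) \circ \psi(h) = \psi(g \circ h). \]
\end{enumerate}
\end{defi}

Hart's $2$-coherence asks that two uses of $\natd$, for $f_1$ and then $f_2$, agree with one use for $f_1 \circ f_2$, modulo $L_{\circ}$ and associators. It holds for adjunctions of $\infty$-categories.

\begin{defi}\label{leveldef}
Let $N_k(\C)$ be the space of $\infty$-functors $[k] \to \C$. A \emph{functor of level $n$} is a map of truncated semisimplicial spaces $N_{\leq n}(\C) \to N_{\leq n}(\D)$. An \emph{automorphism of level $n$} is a self-equivalence of $N_{\leq n}(\D)$.
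\end{defi}

Apart from its identity law, a wild functor is a functor of level $2$. The data of $N_{\leq 3}(\D)$ are equivalent to the objects, hom types, composition, and associator of $\D$~\cite[Section 3]{CK}.

\subsection*{Colimits over spaces}

Let $\Fam(\C)$ be the $\infty$-category of small spaces $X$ equipped with a map $u : X \to \obb(\C)$. Its morphisms are maps of spaces over $\obb(\C)$, so it depends only on $\obb(\C)$. Hence every wild functor $L : \C \to \D$ induces an \emph{$\infty$-functor} $\Fam(\C) \to \Fam(\D)$ by post-composition. A cocone under $(X,u)$ on $c$ is just an element of $\prod_{b : X}\homm_{\C}(u(b), c)$. Taking colimits is an $\infty$-functor on the full subcategory of $\Fam(\C)$ where they exist.

\begin{prop}\label{rectify}
Let $P : \C' \to \C$ be an $\infty$-functor that factors as $\C' \to \Fam(\C) \xrightarrow{\colim} \C$, and let $L : \C \to \D$ be a wild left adjoint. Then the $\infty$-functor
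\[ L^{\sharp} \ : \ \C' \longrightarrow \Fam(\C) \longrightarrow \Fam(\D) \xrightarrow{\ \colim\ } \D \]
is defined and is naturally isomorphic to $L \circ P$. If $P$ is a left adjoint, then so is $L^{\sharp}$.
\end{prop}
\begin{proof}
Let $(X_x, u_x)$ be the family assigned to $x$, with colimiting cocone $r_{x,b} : u_x(b) \to P(x)$. For each object $d$ of $\D$, the equivalences $\psi$ and the paths $\natd$ identify the two maps
\begin{align*}
\homm_{\D}(L(P(x)), d) &\to \textstyle\prod_{b}\homm_{\D}(L(u_x(b)), d), & h &\mapsto \lambda b.\, h \circ L(r_{x,b}), \\
\homm_{\C}(P(x), R(d)) &\to \textstyle\prod_{b}\homm_{\C}(u_x(b), R(d)), & k &\mapsto \lambda b.\, k \circ r_{x,b}.
\end{align*}
The second is an equivalence, so the cocone $L(r_{x,b})$ is colimiting. Thus $L^{\sharp}$ is defined, and this cocone induces an equivalence $\tau_x : L^{\sharp}(x) \to L(P(x))$.

Let $f : x \to y$. To identify $L(P(f)) \circ \tau_x$ with $\tau_y \circ L^{\sharp}(f)$, it suffices to identify their restrictions to the leg at $b$, continuously in $b$. Over the given path $u_x(b) = u_y(f_{\ast}b)$, we have
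\[ L(P(f)) \circ L(r_{x,b}) \ = \ L(P(f) \circ r_{x,b}) \ = \ L(r_{y, f_{\ast}b}), \]
which is the required identification.

Suppose that $P$ has a right adjoint $P'$. Composing $\tau^{-1}$, $\psi$, and transposition gives equivalences $\Psi : \homm_{\D}(L^{\sharp}(x), d) \simeq \homm_{\C'}(x, P'(R(d)))$. By $\natd$ and the naturality of $\tau$, they satisfy $\Psi(h \circ L^{\sharp}(f)) = \Psi(h) \circ f$. Let $\epsilon_d \coloneqq \Psi^{-1}(\idd)$. The map $f \mapsto \epsilon_d \circ L^{\sharp}(f)$ is a section of $\Psi$, hence an equivalence. So $\epsilon_d$ represents the presheaf $\homm_{\D}(L^{\sharp}(-), d)$. As this holds for every $d$, the $\infty$-functor $L^{\sharp}$ has a right adjoint.
\end{proof}

\begin{note}\label{levels}
A natural isomorphism need not respect composition laws, which is why we could do without $2$-coherence. If $L$ has level $n \geq 2$, however, then $\tau$ extends to an identification of $L^{\sharp}$ with $L \circ P$ as functors of level $n-1$.

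To see this, let $\Sl(c) \coloneqq \obb(\C_{/c})$, a space over $\obb(\C)$. For $c : [k] \to \C$ and nonempty $S \subseteq [k]$, the fiber of $d_0 : N_{|S|}(\C) \to N_{|S|-1}(\C)$ over $c|_S$ is $\Sl(c_{\min S})$, contravariantly in $S$. The functor $S \mapsto \min S$ is a localization onto $[k]$. So, for $k \leq n-1$, the maps induced by $L$ on these fibers form a transformation of $\infty$-functors $\Sl \circ\, c \Rightarrow \Sl \circ\, L(c)$. It lies over $\obb(\C) \to \obb(\D)$ and is compatible with faces. Take $c = P \circ x$ with $x \in N_k(\C')$, and precompose with the cocones $X_{x_a} \to \Sl(P(x_a))$. Passing to colimits gives transformations $L^{\sharp} \circ x \Rightarrow L(P \circ x)$, compatible with faces, whose components are the equivalences $\tau$.
\end{note}

\section{Simply connected presheaves are homotopy orbits}\label{sec:orbits}

Fix a small ordinary category $J$. Let $F$ be the free presheaf of groups on generators $e_{a,r,s} \in F(a)$, where $a \in J$ and $r, s \in \mathbb N$. Thus a homomorphism $F \to H$ is a choice of an element of $H(a)$ for each $(a,r,s)$. Let $F_d \subseteq F$ be generated by the $e_{a,r,s}$ with $s \leq d$. Let $G^d$ be the automorphism group of $F_d$. It acts on $F$ by fixing the remaining generators, and we set
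\[ G \ \coloneqq \ \bigcup_{d} G^d . \]
For a presheaf of simplicial groups $H$, let $T^d(H)$ be the simplicial set of homomorphisms $F_d \to H$. It is a product of Kan complexes $H(a)$. Extend these homomorphisms to $F$ by sending the remaining generators to $1$, and set
\[ T(H) \ \coloneqq \ \bigcup_d T^d(H). \]
The group $G$ acts on $T(H)$ by $g \cdot t = t \circ g^{-1}$. The functor $T$ preserves objectwise weak equivalences, and $T(H)$ is connected if every $H(a)$ is. Evaluation $BF \times T(H) \to BH$ is $G$-invariant, natural in $H$, and pointed in the first variable. It therefore induces a natural map $T(H) \otimes_G BF \to BH$ in $\Psh(J)_{\ast}$.

\begin{thm}\label{orbits}
If every $H(a)$ is connected, then $T(H) \otimes_G BF \to BH$ is an equivalence.
\end{thm}

For the rest of this section, fix such an $H$ and an object $i$ of $J$. Abbreviate $e_k \coloneqq e_{i,k,0}$. An \emph{$n$-frame} is a tuple in $F(i)^n$ that lies in the $G$-orbit of $(e_1, \ldots, e_n)$. Let $\Fr_n$ be the set of $n$-frames. Then $\Fr_n = G/G_n$, where $G_n$ is the stabilizer of $(e_1, \ldots, e_n)$.

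In the nerve of the group $F(i)$, each face of $(e_1, \ldots, e_n)$ is part of a basis of the free group on $e_1, \ldots, e_n$. Every automorphism of that free group extends to an element of $G^0$. Hence $\Fr_{\bullet}$ is a $G$-invariant semisimplicial subset of the nerve.

\begin{lem}\label{frames}
The map from the realization of $\Fr_{\bullet}$ to $BF(i)$ is an equivalence.
\end{lem}
\begin{proof}
Pull back the universal cover of $BF(i)$. We get the semisimplicial set $Z$ whose $n$-simplices are the tuples $(w_0, \ldots, w_n)$ in $F(i)$ such that $(w_0^{-1}w_1, \ldots, w_{n-1}^{-1}w_n)$ is a frame. It is nonempty, and we must show that it is contractible.

Consider a finite subcomplex of $Z$. Choose $d$ so that its vertices lie in $F_d(i)$ and each of its frames has the form $g(e_1, \ldots, e_n)$ with $g \in G^d$. Let $e \coloneqq e_{i,0,d+1}$. Take a simplex $(w_0, \ldots, w_n)$ of the subcomplex and such a $g$. Let $\sigma \in G$ exchange the generators $e_{n+1}$ and $e$. Let $\nu \in G$ send $e$ to $w_n^{-1}e$ and fix the other generators. Then $\nu g \sigma$ sends $e_k$ to $w_{k-1}^{-1}w_k$ for $1 \leq k \leq n$, and it sends $e_{n+1}$ to $w_n^{-1}e$. Hence $(w_0, \ldots, w_n, e)$ is a simplex of $Z$. So the inclusion of the subcomplex extends over a cone.
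\end{proof}

\begin{lem}\label{swindle}
For each $n \geq 0$, the map $T(H)_{hG_n} \to H(i)^n$ induced by $t \mapsto (t(e_1), \ldots, t(e_n))$ is an isomorphism on integral homology.
\end{lem}
\begin{proof}
The map $T(H) \to H(i)^n$ is a product projection onto a connected space. Let $T'$ be its fiber over the identity. By the Serre spectral sequence, it suffices to show that $T'_{hG_n}$ is acyclic.

Let $A \subseteq F_0$ be the subpresheaf of groups generated by $e_1, \ldots, e_n$. For each simplicial degree $q$, consider the groupoid of pairs $(Q,t)$, where $Q$ is a presheaf of groups under $A$ that is isomorphic under $A$ to $F_0$, and $t : Q \to H_q$ is trivial on $A$. Let $X$ be the realization of this simplicial groupoid. Each $F_d$ is isomorphic to $F_0$ under $A$, so for every $d$,
\[ X \ \simeq \ (T' \cap T^d(H))_{h(G_n \cap G^d)}. \]
In particular, $X$ is connected.

Binary and countably infinite coproducts under $A$ of copies of $F_0$ are again isomorphic to $F_0$ under $A$. They define maps $\sqcup : X \times X \to X$ and $\omega : X \to X$, where $\omega(b) = b \sqcup b \sqcup \cdots$. Let $b_0$ be $F_0$ with the trivial homomorphism, and let $s(b) \coloneqq b \sqcup b_0$. Under the displayed equivalences, the map from stage $d$ to stage $d+1$ is $s$. Thus $T'_{hG_n}$ is the colimit of $X \xrightarrow{s} X \xrightarrow{s} \cdots$. The isomorphisms $b_0 \sqcup b_0 \cong b_0$ and $\omega(b) \cong b \sqcup \omega(b)$ give homotopies
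\[ s \circ s \ \simeq \ s \qquad \text{and} \qquad s \circ \omega \ \simeq \ {\sqcup} \circ (s, \omega). \]

We show by induction on $p \geq 1$ that $s_{\ast}$ vanishes on $H_p(X)$, with coefficients in any field. Let $z \in H_p(X)$. Its diagonal is $z \otimes 1 + 1 \otimes z$ plus terms whose factors have degrees strictly between $0$ and $p$. By induction, $s_{\ast} \otimes \omega_{\ast}$ kills these terms. Both restrictions of $\sqcup$ to an axis through $b_0$ are homotopic to $s$. Therefore
\[ s_{\ast}\omega_{\ast}z \ = \ {\sqcup}_{\ast}(s_{\ast}z \otimes 1 + 1 \otimes \omega_{\ast}z) \ = \ s_{\ast}z + s_{\ast}\omega_{\ast}z, \]
so that $s_{\ast}z = 0$. Hence the colimit is acyclic over every field, and thus over $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbits}]
The value of $T(H) \otimes_G BF$ at $i$ is the cofiber $Y$ of the basepoint section
\[ T(H)_{hG} \ \longrightarrow \ (BF(i) \times T(H))_{hG}. \]
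By Lemma~\ref{frames}, the evaluation map $(BF(i) \times T(H))_{hG} \to BH(i)$ is the realization of a map of semisimplicial spaces, given in degree $n$ by
\[ T(H)_{hG_n} \ \simeq \ (\Fr_n \times T(H))_{hG} \ \longrightarrow \ H(i)^n. \]
By Lemma~\ref{swindle}, it is a homology isomorphism. The case $n = 0$ of that lemma says that $T(H)_{hG}$ is acyclic. Hence $Y \to BH(i)$ is a homology isomorphism.

Since $BH(i)$ is simply connected, it remains to show that $Y$ is. As $T(H)$ is connected, $\pi_1(T(H)_{hG})$ surjects onto $G$. By van Kampen's theorem, $\pi_1(Y)$ is therefore the quotient of $F(i)$ by the relations $g(w) = w$ for $g \in G$. Let $w \in F_d(i)$ and $e \coloneqq e_{i,0,d+1}$. Some element of $G$ sends $e$ to $we$, so $w$ is trivial in the quotient.
\end{proof}

By (F2), we may regard $T$ as an $\infty$-functor on connected pointed presheaves. Sending $x$ to the family $T(x)_{hG} \to BG \to \obb(\Psh(J)_{\ast})$ classified by the $G$-object $BF$, we get the following.

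\begin{cor}\label{factor}
The inclusion of the simply connected presheaves into $\Psh(J)_{\ast}$ is equivalent to $x \mapsto T(x) \otimes_G BF$. In particular, it factors through $\colim : \Fam(\Psh(J)_{\ast}) \to \Psh(J)_{\ast}$.
\end{cor}

\section{Two suspensions suffice}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{main}]
By (F1), we have a small ordinary category $J$ and a fully faithful $\iota : \C \to \Psh(J)_{\ast}$ with left adjoint $a$. The presheaf $\Sigma^2\iota(x)$ is simply connected. Let $U \coloneqq a(BF)$. Since $a$ preserves colimits, Corollary~\ref{factor} gives equivalences of $\infty$-functors of $x$:
\[ \Sigma^2 x \ \simeq \ a(\Sigma^2\iota(x)) \ \simeq \ T(\Sigma^2\iota(x)) \otimes_G U. \]
Thus the left adjoint $\Sigma^2 : \C \to \C$ factors through $\Fam(\C)$. Apply Proposition~\ref{rectify}, and take $T \circ \Sigma^2 \circ \iota$ as the functor in the statement.
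\end{proof}

The resulting form of \emph{LAPC} does not need presentability.

\begin{cor}\label{allcolim}
Let $\C$ be pointed, cocomplete, and locally small, and let $L : \C \to \D$ be a wild left adjoint. Let $p : I^{\triangleright} \to \C$ be a colimit diagram, where $I$ is any small $\infty$-category. Then $L \circ \Sigma^2 \circ p$ is naturally isomorphic to a colimit diagram $I^{\triangleright} \to \D$.
\end{cor}
\begin{proof}
The diagram $p|_I$ extends to a left adjoint $a : \Psh(I)_{\ast} \to \C$. We have $p \simeq a \circ p'$, where $p'$ is the colimit diagram on the pointed representables. Apply Theorem~\ref{main} to the wild left adjoint $L \circ a$. The $\infty$-functor $(L \circ a)^{\sharp}$ takes $p'$ to a colimit diagram.
\end{proof}

\begin{cor}\label{topos}
Let $\E$ be an $\infty$-topos and $\E_{\ast}^{\mathrm{sc}} \subseteq \E_{\ast}$ the full subcategory of simply connected pointed objects. The restriction to $\E_{\ast}^{\mathrm{sc}}$ of any wild left adjoint $\E_{\ast} \to \D$ is naturally isomorphic to a left adjoint $\infty$-functor.
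\end{cor}
\begin{proof}
Choose $\E_{\ast} \subseteq \Psh(I)_{\ast} \subseteq \Psh(J)_{\ast}$ as in (F1), with composite reflector $a$. For $x$ in $\E_{\ast}$, let $w(x)$ be its objectwise simply connected cover, which is the fiber of its $1$-truncation in $\Psh(I)_{\ast}$. The left exact reflector $\Psh(I)_{\ast} \to \E_{\ast}$ preserves fibers and truncations. So $a(w(x)) \to x$ is an equivalence when $x$ is simply connected. By Corollary~\ref{factor}, the inclusion $\E_{\ast}^{\mathrm{sc}} \to \E_{\ast}$ is then $x \mapsto T(w(x)) \otimes_G a(BF)$. It is left adjoint to the simply connected cover in $\E$, so Proposition~\ref{rectify} applies.
\end{proof}

\begin{cor}
Let $\C$ be a pointed presentable $\infty$-category.
\begin{enumerate}
\item If two colimit-preserving $\infty$-functors $L, L' : \C \to \D$ induce homotopic maps $\obb(\C) \to \obb(\D)$, then $L \circ \Sigma^2 \simeq L' \circ \Sigma^2$ as $\infty$-functors.
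\item If $\C$ is stable, then every wild left adjoint out of $\C$ is naturally isomorphic to a left adjoint $\infty$-functor.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), the $G$-objects $L(U)$ and $L'(U)$ are equivalent, and both functors preserve the colimit $T(x) \otimes_G U$. In (2), precompose $L^{\sharp}$ with $\Sigma^{-2}$.
\end{proof}

\section{One suspension does not suffice}\label{sec:one}

We now prove Theorem~\ref{sharp}. We construct a natural transformation $\theta$ that is nontrivial on a finite diagram of suspensions yet is null up to level $n$. We then use the partial nullhomotopy to twist a left adjoint. In this section, functors and transformations are fully coherent unless we say otherwise.

\subsection{The obstruction}

Fix $n \geq 3$, and let $h \coloneqq 2n$ and $m \coloneqq 2h + 2$. Let $\tilde J$ be the poset of faces of the unit cubical tiling of $\mathbb R^m$. The lattice $\Lambda \coloneqq \Z^m$ acts freely on it, and we let $J \coloneqq \tilde J/\Lambda$. This finite category is the $m$-th power of $\bullet \rightrightarrows \bullet$. If $i$ and $j$ are faces, the morphisms between their orbits are the $\lambda \in \Lambda$ with $i \leq j + \lambda$.

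The realization $M$ of $\Tw(J)$ is equivalent to that of $J$, which is the torus $B\Lambda$. Write a generator of $H^m(M; \Z)$ as a product $\varphi = \beta_0\beta_1\cdots\beta_h$ of classes of degree $2$.

Let $\C \coloneqq \Psh(J)_{\ast}$. Define $X : J \to \C$ by $X_j \coloneqq \Sigma(J(-,j)_+)$, so that $X_j(i)$ is a wedge of circles indexed by $J(i,j)$. For $f : i \to j$, let $c_f : X_j(i) \to S^1$ be the projection onto the circle indexed by $f$. Composition in $J$ is cancellative, so $c_f$ is natural in $f \in \Tw(J)$. So is its evident section.

Let $\V$ be the $\infty$-category of presheaves of spectra on $J$, and let $S \coloneqq \Sigma^{\infty} : \C \to \V$. Define $K : \C \to \V$ by the universal property
\[ \homm_{\V}(v, K(x)) \ \simeq \ \homm\Bigl(\colim_{(i \to j) \in \Tw(J)} v(i) \wedge \homm_{\C}(x, X_j),\ \Sigma^{m+1}H\Z\Bigr). \]
Evaluation $x(i) \wedge \homm_{\C}(x, X_j) \to X_j(i)$, followed by $c_f$ and the suspension of $\varphi$ in $\tilde H^{m+1}(S^1 \wedge M_+)$, defines a transformation
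\[ \theta \ : \ S \Rightarrow K. \]

Let $\iota : \A \to \C$ be a functor and $\K \coloneqq \Tw(\A)^{\op}$. For an object $\kappa$ of $\K$, write $x \to x'$ for its image under $\iota$. By (F3), the homotopy class of $\theta\iota$ is an element of
\begin{equation}\label{coend}
\tilde H^{m+1}\Bigl(\colim_{\kappa \in \K}\ \colim_{(i \to j) \in \Tw(J)} x(i) \wedge \homm_{\C}(x', X_j)\Bigr).
\end{equation}

\begin{lem}\label{nonzero}
The transformation $\theta X$ is not null.
\end{lem}
\begin{proof}
By the co-Yoneda lemma, $X_j(i)$ is the colimit of $X_a(i) \wedge J(a', j)_+$ over $(a \to a') \in \Tw(J)^{\op}$. Hence the maps $J(a', j)_+ \to \homm_{\C}(X_{a'}, X_j)$ give a section of the evaluation map from the space in \eqref{coend} to $\colim_{\Tw(J)} X_j(i)$. The map from the latter to $S^1 \wedge M_+$ also has a section. So $\theta X$ is the pullback of a nonzero class along a split epimorphism.
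\end{proof}

\subsection{Vanishing at finite height}

An $\infty$-category has \emph{height at most $h$} if it admits a conservative functor to $[h]$. We need the following instance of the ghost lemma (cf.~\cite{Chr}).

\begin{lem}\label{ghost}
Let $\K$ have height at most $h$. Consider $h+1$ composable maps of $\K$-shaped diagrams of spectra, each of which is null after restriction to $\obb(\K)$. Their composite is null.
\end{lem}
\begin{proof}
Filter each diagram $P$ by the diagrams $P_{\geq d}$ that agree with $P$ at heights $\geq d$ and vanish elsewhere. The quotient $P_{\geq d}/P_{\geq d+1}$ is the extension by zero of the restriction of $P$ to the $\infty$-groupoid of objects of height $d$. So each of our maps $P \to P'$ is null on these quotients, and $P_{\geq d} \to P'_{\geq d}$ lifts to $P'_{\geq d+1}$. The composite therefore factors through a term of filtration $h+1$, which is zero.
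\end{proof}

\begin{prop}\label{vanish}
If $\A$ has height at most $h$, then $\theta\iota$ is null for every $\iota : \A \to \C$.
\end{prop}
\begin{proof}
The category $\K$ also has height at most $h$: send an arrow of $\A$ to $h$ minus the difference of the heights of its ends. For $\kappa \in \K$, form the unpointed colimit
\[ Y(\kappa) \ \coloneqq \ \colim_{(i \to j) \in \Tw(J)} x(i) \times \homm_{\C}(x', X_j), \]
and let $Y \coloneqq \colim_{\K} Y(\kappa)$. Evaluation and $c_f$ give a map $Y \to S^1 \times M$. Let $\chi \in H^1(Y)$ be the class of its first component. A smash product is stably a natural summand of the corresponding product. So the group \eqref{coend} injects into $H^{m+1}(Y)$, and it suffices to show that $\chi\varphi = 0$ there. We find one part of $Y$ on which $\chi$ vanishes and show that the $\beta_s$ act nilpotently modulo this part.

\smallskip
\emph{Step 1: passing to the cover.} Fix $\kappa$. Let $\E \to \tilde J^{\op}$ and $\E' \to \tilde J$ be the $\infty$-categories of elements of $i \mapsto x(i)$ and $j \mapsto \homm_{\C}(x', X_j)$. The \emph{position} of an element is the barycenter of the face it lies over. Let $\mathcal Y$ and $\mathcal Q$ be the full subcategories of $\E \times \E'$ where $i \leq j$ and where $i \not\leq j$, respectively. By (F4), $Y(\kappa) \simeq |\mathcal Y|_{h\Lambda}$ for the diagonal action of $\Lambda$. Any pair whose positions are more than $1$ apart in the maximum norm lies in $\mathcal Q$.

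For faces $i$ and $j$, map $X_j(i)$ to $S^1$ by projecting onto the circle indexed by $0 \in \Lambda$ if $i \leq j$, and by the constant map otherwise. These maps are natural on $\tilde J^{\op} \times \tilde J$ and invariant under $\Lambda$. Composing them with evaluation gives a $\Z$-torsor on $\E \times \E'$, with a \emph{standard section} over $\mathcal Q$. Both are $\Lambda$-equivariant and natural in $\kappa$. The restriction of the torsor to $\mathcal Y$ represents $\chi$.

A \emph{ray} in $\E$ or $\E'$ is an infinite zigzag $\rho_0, \rho_1, \ldots$ such that the position of $\rho_r$, divided by $r$, converges to a nonzero vector. Its \emph{direction} is this vector up to positive scaling. A connected component of $\E$ or $\E'$ is \emph{wide} if it contains rays in at least three directions.

\smallskip
\emph{Step 2: over a product $E \times E'$ of wide components, the torsor has a canonical section.} A loop in $E$ is represented by a finite zigzag. If $\sigma$ is a ray in $E'$, then the product of this zigzag with $\sigma_s$ lies in $\mathcal Q$ for large $s$. So the loop has trivial monodromy. The same holds for loops in $E'$, and hence the torsor is trivial on $E \times E'$. Each object of $\mathcal Q$ in $E \times E'$ therefore determines a section over $E \times E'$, namely the one that agrees with the standard section there. Objects connected within $\mathcal Q$ determine the same section.

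For a ray $\sigma$ in $E'$ and $e \in E$, the section determined by $(e, \sigma_s)$ is independent of $s$ for large $s$. It is also independent of $e$, because any two choices are joined by a finite zigzag. Call it $t_{\sigma}$. Define $t_{\rho}$ for a ray $\rho$ in $E$ in the same way.

Suppose that $\rho$ and $\sigma$ have different directions, with limiting vectors $v$ and $w$. Then $|rv - sw| \geq \varepsilon(r+s)$ for some $\varepsilon > 0$ and all $r, s \geq 0$. So there is $N$ such that $(\rho_r, \sigma_s) \in \mathcal Q$ whenever $r + s \geq N$. This region of the grid $\mathbb N^2$ is connected, and thus $t_{\rho} = t_{\sigma}$. Given two rays in $E'$, wideness provides a ray in $E$ whose direction differs from both. Hence all the sections $t_{\sigma}$ agree, and this is the canonical section.

Let $Y^+(\kappa) \subseteq Y(\kappa)$ be the union of the components that come from products of wide components, and let $Y^-(\kappa)$ be its complement. Translations and morphisms of $\K$ preserve rays, directions, and standard sections. So $Y^+$ is a subfunctor of $Y(-)$, and the canonical sections are compatible. Sections of a $\Z$-torsor form a set, so they glue with no further coherence. We conclude that $\chi$ vanishes on $\colim_{\K} Y^+(\kappa)$.

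\smallskip
\emph{Step 3: each $\beta_s$ vanishes on $\colim_{\obb(\K)} Y^-(\kappa)$.} Take a basepoint of this space, represented by an object $\kappa$ and a point of $\mathcal Y$ in a product of components $E \times E'$. A loop whose image in $\pi_1(M)$ is $\lambda$ gives an automorphism $g$ of $\kappa$ such that $(g, \lambda)$ carries both $E$ and $E'$ to themselves. This automorphism translates positions by $\lambda$. Choose a zigzag from some $e \in E$ to its image. If $\lambda \neq 0$, then iterating this zigzag forward and backward gives rays in $E$ with directions $\lambda$ and $-\lambda$. The same holds for $E'$.

Two linearly independent such $\lambda$ would make both $E$ and $E'$ wide, contrary to the definition of $Y^-$. So the image of the fundamental group in $\Lambda$ is cyclic. On each component, the map to $M = B\Lambda$ thus factors through a circle, and it kills every class of degree $2$.

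\smallskip
\emph{Step 4: conclusion.} Let $P(\kappa)$ be the cofiber of $H\Z \wedge Y^+(\kappa)_+ \to H\Z \wedge Y(\kappa)_+$. Cap product with $\beta_s$ is a map of $\K$-shaped diagrams $P \to \Sigma^2 P$. Over $\obb(\K)$, we have $P \simeq H\Z \wedge Y^-_+$, so this map is null there by Step 3. By Lemma~\ref{ghost}, cap product with $\varphi$ is null on $P$. By Step 2, $\chi$ factors through a map $\colim_{\K} P \to \Sigma H\Z$. The class $\chi\varphi$ is, up to sign, the composite
\[ H\Z \wedge Y_+ \longrightarrow \colim_{\K} P \xrightarrow{\ \varphi \,\cap\, -\ } \Sigma^m \colim_{\K} P \longrightarrow \Sigma^{m+1}H\Z, \]
which is null.
\end{proof}

\subsection{The twisted left adjoint}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Consider the $\infty$-category of simplices $x \in N_k(\C)$ with $k \leq n$ and face inclusions between them. Let $\A$ be the Grothendieck construction of the functor $x \mapsto [k]$ on it. Its objects are triples $(k, x, a)$ with $a \in [k]$. A morphism $(k,x,a) \to (k',x',a')$ is an injection $\delta : [k] \to [k']$ with $x \simeq x'\delta$ and $\delta(a) \leq a'$. The function $k + a$ shows that $\A$ has height at most $2n = h$. Define $\iota : \A \to \C$ by $\iota(k,x,a) \coloneqq x_a$.

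Let $\pi : W \Rightarrow S$ be the fiber of $\theta$. By Proposition~\ref{vanish}, $\pi\iota$ has a section $\alpha$. Since $\iota$ inverts the cocartesian morphisms, (F4) shows that $\alpha$ amounts to a family of transformations
\[ \alpha_x : S \circ x \Rightarrow W \circ x \qquad (x \in N_k(\C),\ k \leq n) \]
that is coherently compatible with faces and satisfies $\pi\alpha_x \simeq \idd$.

Let $\D$ be the comma $\infty$-category whose objects are tuples
\[ (x \in \C,\ \ v \in \V,\ \ f : S(x) \to v,\ \ g : W(x) \to v). \]
It is locally small, and it is pointed because $S(0) = W(0) = 0$. The projection $\D \to \C$ is a cocartesian fibration whose base and fibers are cocomplete and whose transition functors preserve colimits. So $\D$ is cocomplete. Define
\[ L_0 : \C \to \D, \qquad L_0(x) \coloneqq (x, W(x), 0, \idd). \]
A map $L_0(x) \to (y,v,f,g)$ amounts to a map $x \to y$ with a nullhomotopy of $S(x) \to S(y) \to v$. Hence $L_0$ has a right adjoint, which sends $(y,v,f,g)$ to the fiber of $y \to \Omega^{\infty}v$.

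A $k$-simplex of $\D$ is a tuple $(x,v,f,g)$ of the same form in which $x$ and $v$ are $[k]$-shaped diagrams. For $k \leq n$, set
\[ \Phi(x,v,f,g) \ \coloneqq \ (x,\ v,\ f + g\alpha_x,\ g). \]
This is precomposition with a triangular automorphism of $(S \oplus W) \circ x$, compatibly with faces. So $\Phi$ is an automorphism of $\D$ of level $n$. As $n \geq 3$, it is an automorphism of the objects, hom types, composition, and associator of $\D$. It also has an identity law, because $\Phi(\idd)$ is a left unit for composition and hence equals $\idd$. Let $L \coloneqq \Phi \circ L_0$. Transporting the adjunction of $L_0$ along $\Phi$ makes $L$ a $2$-coherent wild left adjoint. This proves (1).

Suppose that (2) fails. Restricting to the presheaves $J(-,j)_+$ gives a functor $(X', v, f, g) : J \to \D$ that is isomorphic to $L \circ X$ in the homotopy category of $\D$. Then $X'$ is isomorphic to $X$ in the homotopy category of $\C$. The spaces $\homm_{\C}(X_a, X_j) \simeq \Omega X_j(a)$ are discrete, so $X' \simeq X$ as functors.

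At each $j$, our functor takes a value equivalent to $L(X_j) = (X_j, W(X_j), \alpha_{X_j}, \idd)$. It follows that $g : WX' \Rightarrow v$ is an equivalence, and that so is
\[ \pi \circ g^{-1} \circ f \ : \ SX' \Rightarrow SX'. \]
Since $\theta\pi$ is null, $\theta X'$ is null. This contradicts Lemma~\ref{nonzero}.
\end{proof}

\section{Conclusion and future work}

Every wild left adjoint out of a pointed presentable $\infty$-category is fully coherent after two suspensions, where it is determined by one object with an action of a discrete group. In particular, it then preserves colimits of all shapes. The number two cannot be lowered, whatever finite level of coherence we assume.

Three questions remain. First, we do not claim that the target $\D$ in Theorem~\ref{sharp} is presentable, and we do not know whether a presentable target can be arranged. Second, we have assumed that the source and target are $\infty$-categories. It would be useful to know whether the same group actions supply the missing coherences of a wild category with colimits and descent, on its simply connected objects. Third, our proof of Theorem~\ref{orbits} uses Whitehead's theorem and the connectedness of infinite products of connected spaces. A proof that avoids both would be a step toward a version of Theorem~\ref{main} inside Book HoTT.

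\begin{thebibliography}{GHN17}

\bibitem[Abe26]{Abe} C.~B. Aberl\'e. Coherence from Cayley: a solution to the coherence problem in homotopy type theory (plus one axiom). arXiv:2612.38271, 2026.

\bibitem[Chr98]{Chr} J.~D. Christensen. Ideals in triangulated categories: phantoms, ghosts and skeleta. \emph{Adv. Math.} 136, 1998.

\bibitem[Cis19]{Cis} D.-C. Cisinski. \emph{Higher Categories and Homotopical Algebra}. Cambridge University Press, 2019.

\bibitem[CK18]{CK} P.~Capriotti and N.~Kraus. Univalent higher categories via complete semi-Segal types. \emph{Proc. ACM Program. Lang.} 2(POPL), 2018. arXiv:1707.03693.

\bibitem[Dja15]{Dja} A.~Djament. Hodge decomposition for stable homology of automorphism groups of free groups. arXiv:1510.03546, 2015.

\bibitem[DKS89]{DKS} W.~G. Dwyer, D.~M. Kan, and J.~H. Smith. Homotopy commutative diagrams and their realizations. \emph{J. Pure Appl. Algebra} 57, 1989.

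\bibitem[DM94]{DM} B.~I. Dundas and R.~McCarthy. Stable $K$-theory and topological Hochschild homology. \emph{Ann. of Math.} 140, 1994.

\bibitem[DV15]{DV} A.~Djament and C.~Vespa. Sur l'homologie des groupes d'automorphismes des groupes libres \`a coefficients polynomiaux. \emph{Comment. Math. Helv.} 90, 2015. arXiv:1210.4030.

\bibitem[GHN17]{GHN} D.~Gepner, R.~Haugseng, and T.~Nikolaus. Lax colimits and free fibrations in $\infty$-categories. \emph{Doc. Math.} 22, 2017.

\bibitem[GJ99]{GJ} P.~G. Goerss and J.~F. Jardine. \emph{Simplicial Homotopy Theory}. Birkh\"auser, 1999.

\bibitem[Har26]{Hart} P.~Hart. On left adjoints preserving colimits in homotopy type theory. arXiv:2608.28473, 2026.

\bibitem[HM83]{HM} P.~de~la Harpe and D.~McDuff. Acyclic groups of automorphisms. \emph{Comment. Math. Helv.} 58, 1983.

\bibitem[JKL26]{JKL} T.~de~Jong, N.~Kraus, and A.~Ljungstr\"om. The Leibniz adjunction in homotopy type theory, with an application to simplicial type theory. arXiv:2601.21843, 2026.

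\bibitem[KL21]{KL} K.~Kapulkin and P.~L. Lumsdaine. The simplicial model of univalent foundations (after Voevodsky). \emph{J. Eur. Math. Soc.} 23, 2021.

\bibitem[KT76]{KT} D.~M. Kan and W.~P. Thurston. Every connected space has the homology of a $K(\pi,1)$. \emph{Topology} 15, 1976.

\bibitem[Lur09]{HTT} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem[Mat71]{Mat} J.~N. Mather. The vanishing of the homology of certain groups of homeomorphisms. \emph{Topology} 10, 1971.

\bibitem[NS90]{NS} Yu.~P. Nesterenko and A.~A. Suslin. Homology of the general linear group over a local ring, and Milnor's $K$-theory. \emph{Math. USSR-Izv.} 34, 1990.

\bibitem[RV16]{RV} E.~Riehl and D.~Verity. Homotopy coherent adjunctions and the formal theory of monads. \emph{Adv. Math.} 286, 2016.

\bibitem[Sco00]{Sco} A.~Scorichenko. \emph{Stable $K$-Theory and Functor Homology over a Ring}. PhD thesis, Northwestern University, 2000.

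\bibitem[Shu16]{Shu} M.~Shulman. Idempotents in intensional type theory. \emph{Log. Methods Comput. Sci.} 12(3), 2016.

\bibitem[Uni13]{Uni13} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\bibitem[Wag72]{Wag} J.~B. Wagoner. Delooping classifying spaces in algebraic $K$-theory. \emph{Topology} 11, 1972.

\end{thebibliography}

\end{document}
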